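# A short proof of the Durieu–Volný theorem on sums of indicator functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Volný proved that, for a generic set $A$ in an invertible ergodic system, the normalized sums $a_n^{-1}\sum_{i<n}(\mathbf 1_A-\mu(A))\circ T^i$ have every probability law on $\mathbb R$ as a subsequential limit in distribution. We give a short proof, based on one greedy rule for enlarging a set. It uses no Rokhlin towers, and its only input from ergodic theory is Birkhoff's theorem. The same proof covers non-invertible maps, non-monotone normalizations, and any prescribed infinite set of times.

## 1. Introduction

Let $(\Omega,\mathcal A,\mu)$ be a non-atomic probability space, and let $T:\Omega\to\Omega$ be measure preserving and ergodic. Let $(a_n)$ be positive numbers with
$$a_n\to\infty,\qquad a_n/n\to0 .$$
Write
$$S_nf=\sum_{i=0}^{n-1}f\circ T^i\quad(S_0f=0),\qquad Z_n(A)=\frac{S_n(\mathbf 1_A-\mu(A))}{a_n},$$
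and give $\mathcal A$ the pseudometric $\mu(A\triangle B)$.

**Theorem.** *Let $I\subseteq\mathbb N$ be infinite. There is a dense $G_\delta$ of sets $A\in\mathcal A$ with the following property: for every probability measure $\nu$ on $\mathbb R$, there are $n_1<n_2<\cdots$ in $I$ such that $Z_{n_k}(A)\to\nu$ in distribution.*

The main theorem of Durieu and Volný [4] is the case where $\Omega$ is a Lebesgue space, $T$ is invertible, $(a_n)$ is increasing and $I=\mathbb N$.

### Previous work

Del Junco and Rosenblatt [3] showed that convergence in the ergodic theorem is arbitrarily slow for generic sets. Burton and Denker [1] showed that every aperiodic system carries a function satisfying the central limit theorem. Volný [11] proved the analogue of the theorem above for mean-zero functions in $L^p$, and Liardet and Volný [7] proved it for continuous functions over uniquely ergodic homeomorphisms. Indicators are harder to handle, because one cannot perturb them by adding a small function.

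For indicators, the simplest proof I know of is the original one [4]. With the numbering of the arXiv version, its density argument has four steps.

1. The target law is approximated by a centred lattice law (Lemma 3.3).
2. A small set realizing this law is built in a Rokhlin tower whose base lies in an Egorov set (Proposition 3.4).
3. In a second tower, the given set is corrected block by block so that its normalized sum is small at one time. Its measure is then corrected as well (Lemma 3.6).
4. Step 3 is iterated infinitely often, so that it can be combined with step 2 at a common time (Proposition 3.5).

Later papers prove related but different statements. Durieu and Volný [5] construct one such set in every aperiodic system, by a longer tower argument. Thouvenot and Weiss [10] obtain arbitrary limit laws for two-valued processes, with normalizing constants that are constructed rather than prescribed. Ryzhikov [9] prescribes the distributions of rescaled ergodic averages of real-valued functions.

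### What is new

We replace all four steps by one construction. Given a set $A$ and a target density $q$, we travel along the orbit and add a point to $A$ whenever the count so far is behind the target. A two-case induction (Lemma 1) bounds the discrepancy by a function that does not depend on $q$. We may therefore let $q$ vary with $n$. We take
$$q=\text{constant}+\frac{a_n}{n}X,$$
where $X$ is almost invariant and has the desired law. This works for every large $n$, so no iteration is needed. The extra generality of the theorem comes at no cost.

Several ingredients are classical. Rounding with a carried error is the idea of first-order sigma-delta quantization [2]. The function $G$ below is Loynes's stationary workload of a queue [8], and inequality (1) is familiar from Garsia's proof of the maximal ergodic theorem [6]. Almost invariant functions are a standard way to prescribe the law of an ergodic average; see, for example, [9, §5]. The closing category argument is the usual one, as in [4, §4].

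Beyond elementary measure theory and weak convergence, we use only the following two theorems.

- **Birkhoff's theorem:** $S_kf/k\to\int f\,d\mu$ almost everywhere, for every $f\in L^1$.
- **Baire's theorem:** in a complete pseudometric space, a countable intersection of dense open sets is dense.

## 2. Two lemmas

Relations between functions are understood almost everywhere. For a set $E$ of positive measure, let
$$\tau_E(x)=\min\{k\ge0:\ T^kx\in E\}.$$
This is finite almost everywhere by ergodicity. It vanishes on $E$, and $\tau_E(Tx)=\tau_E(x)-1$ for $x\notin E$.

For a set $A\in\mathcal A$ and a number $p>\mu(A)$, put
$$G=G_{A,p}=\sup_{k\ge0}S_k(\mathbf 1_A-p).$$
By Birkhoff's theorem $S_k(\mathbf 1_A-p)\to-\infty$, so $0\le G<\infty$. Restricting the supremum to $k\ge1$ gives
$$\mathbf 1_A-p+G\circ T\le G. \tag{1}$$

**Lemma 1 (greedy enlargement).** *Let $A,p,G$ be as above, let $q:\Omega\to[p,1]$ be measurable, and let $\varepsilon>0$. There are a measurable set $B\supseteq A$ and measurable functions $D,e$ such that*
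$$\mathbf 1_B=q+D-D\circ T+e,\qquad |D|\le 1+G,\qquad \|e\|_1\le\varepsilon. \tag{2}$$
*Moreover,*
$$\mu(B)=\int q\,d\mu+\int e\,d\mu. \tag{3}$$

*Proof.* Since $G$ is finite and $\mu$ is non-atomic, we can choose a set $E$ with $\mu(E)>0$ and $\int_E(2+G\circ T)\,d\mu\le\varepsilon$. Put $D=0$ on $E$. Then define $D$ successively on $\{\tau_E=1\},\{\tau_E=2\},\dots$ by
$$
D(x)=\begin{cases}
D(Tx)+1-q(x)&\text{if }D(Tx)<0,\\[2pt]
D(Tx)+\mathbf 1_A(x)-q(x)&\text{if }D(Tx)\ge0 .
\end{cases}
$$
This defines a measurable function almost everywhere. Let
$$B=A\cup\{D\circ T<0\}.$$
The recursion says that $D=D\circ T+\mathbf 1_B-q$ outside $E$. In words, $D$ is the surplus of visits to $B$ over the target $q$, counted backwards from the next visit to $E$.

We claim that $-1\le D\le 1+G$, and prove this by induction on $\tau_E$. It holds on $E$. Let $x\notin E$, and suppose that it holds at $Tx$.

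- If $D(Tx)<0$, then $-1\le D(Tx)\le D(x)\le1$.
- If $D(Tx)\ge0$, then $q\ge p$ and (1) give
$$-1\le -q(x)\le D(x)\le 1+G(Tx)+\mathbf 1_A(x)-p\le 1+G(x).$$

This proves the claim. The function $e=\mathbf 1_B-q-D+D\circ T$ vanishes outside $E$. On $E$ it satisfies $|e|\le 1+|D\circ T|\le2+G\circ T$. This gives (2).

For (3), we must show that the integrable function $D-D\circ T=\mathbf 1_B-q-e$ has integral zero. The truncation $D^{(M)}=\min(D,M)$ is bounded, so $D^{(M)}-D^{(M)}\circ T$ has integral zero. This difference is dominated by $|D-D\circ T|$, so we may let $M\to\infty$. ∎

**Lemma 2 (an almost invariant variable).** *For every probability measure $\nu$ on $\mathbb R$ and every $\varepsilon>0$, there is a random variable $X$ on $\Omega$ with law $\nu$ and $\mu(X\ne X\circ T)\le\varepsilon$.*

*Proof.* Since $\mu$ is non-atomic, there are a set $E$ with $0<\mu(E)\le\varepsilon$ and a random variable $V$ uniformly distributed on $(0,1)$. Put $W(x)=V(T^{\tau_E(x)}x)$. Then $W=W\circ T$ outside $E$. For every real $t$,
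$$\mu(W=t)\le\sum_{k\ge0}\mu(V\circ T^k=t)=0 .$$
So the distribution function $F$ of $W$ is continuous, and $F(W)$ is uniform on $(0,1)$. Take $X=Q(F(W))$, where $Q(u)=\inf\{t:\nu((-\infty,t])\ge u\}$ is the quantile function of $\nu$. ∎

## 3. Proof of the theorem

**Proposition.** *Let $\mu(A)<r<1$, and let $\nu$ be a probability measure with compact support and mean zero. There are measurable sets $B_n\supseteq A$, defined for all large $n$, such that $\mu(B_n)\to r$ and $Z_n(B_n)\to\nu$ in distribution.*

*Proof.* Fix $p$ with $\mu(A)<p<r$, and let $G=G_{A,p}$. Let $X_n$ be given by Lemma 2 with $\varepsilon=n^{-2}$, and put
$$q_n=r+\frac{a_n}{n}X_n .$$
Then $\int q_n\,d\mu=r$. Since $\nu$ has compact support and $a_n/n\to0$, we have $p\le q_n\le1$ for all large $n$.

Let $B_n,D_n,e_n$ be given by Lemma 1 with $q=q_n$ and $\varepsilon=n^{-2}$. By (3), $\mu(B_n)=r+\int e_n\,d\mu\to r$. Subtracting (3) from the identity in (2) and summing along the orbit gives
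$$
Z_n(B_n)=\frac{S_nX_n}{n}+\frac{D_n-D_n\circ T^n}{a_n}+\frac{S_n\big(e_n-\int e_n\,d\mu\big)}{a_n}.
$$

- The first term equals $X_n$ outside $\bigcup_{0\le i<n}T^{-i}\{X_n\ne X_n\circ T\}$, a set of measure at most $1/n$.
- The second term is at most $(2+G+G\circ T^n)/a_n$ in absolute value. This tends to $0$ in probability, because $a_n\to\infty$ and $G\circ T^n$ has the same law as the fixed finite function $G$.
- The third term has $L^1$ norm at most $2/(na_n)$.

Hence $Z_n(B_n)-X_n\to0$ in probability. Since every $X_n$ has law $\nu$, the proposition follows. ∎

*Proof of the Theorem.* Let $\mathcal P$ be the space of probability measures on $\mathbb R$. Its weak topology is separable and metrizable, for example by the Lévy metric. For a nonempty open set $U\subseteq\mathcal P$ and $N\in\mathbb N$, let
$$H(U,N)=\bigcup_{n\in I,\ n\ge N}\{A\in\mathcal A:\ \text{the law of }Z_n(A)\text{ lies in }U\}.$$
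This set is open, because $\|Z_n(A)-Z_n(B)\|_1\le (2n/a_n)\,\mu(A\triangle B)$.

We show that it is dense. By truncation, $U$ contains a compactly supported law $\eta$; let $m$ be its mean. For small $t>0$, the set $U$ also contains
$$\nu=(1-t)\,\eta+t\,\delta_{-(1-t)m/t},$$
which has compact support and mean zero. Let $\mu(A)<r<1$, and take the sets $B_n$ from the Proposition. Then $B_n\in H(U,N)$ for all large $n\in I$, and
$$\mu(A\triangle B_n)=\mu(B_n)-\mu(A)\to r-\mu(A).$$
Letting $r\downarrow\mu(A)$ shows that every set of measure less than $1$ lies in the closure of $H(U,N)$. Such sets are dense in $\mathcal A$, since $\mu$ is non-atomic. So $H(U,N)$ is dense.

The space $\mathcal A$ is complete, since indicators form a closed subset of $L^1$. Let $H$ be the intersection of the sets $H(U,N)$ over all $N$ and all nonempty $U$ in a countable base of $\mathcal P$. By Baire's theorem, $H$ is a dense $G_\delta$.

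Finally, let $A\in H$ and let $\nu\in\mathcal P$ be arbitrary. Every ball around $\nu$ contains a nonempty basic open set. So we can choose $n_1<n_2<\cdots$ in $I$ such that the law of $Z_{n_k}(A)$ is within $1/k$ of $\nu$. Then $Z_{n_k}(A)\to\nu$ in distribution. ∎
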